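# Kodaira vanishing on partial ordinary loci and the eigenvariety of partially classical Hilbert modular forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitrov and Hsu constructed an eigenvariety from the total coherent cohomology of a partial ordinary locus of a Hilbert modular variety. They asked whether every partially classical form deforms in a partial family, and whether their eigenvarieties embed into one another. We answer both questions affirmatively when the fixed weights are at least 3, for every prime $p$ and with no small-slope or residual hypothesis. In that case the eigenvariety is equidimensional. For arbitrary weights we bound the dimensions of its components, and in weight one we show that deformation can fail. The main tool is a Kodaira vanishing theorem for non-proper rigid spaces.

## 1. Introduction

Let $F$ be a totally real field of degree $d\ge2$ with ring of integers $\mathfrak o$, and let $p$ be any prime. Let $L/\mathbb Q_p$ be a large finite extension and put $\Sigma=\operatorname{Hom}(F,L)$. Partition the primes above $p$ as $\Sigma_p=I\sqcup J$ with $I\ne\emptyset$. Correspondingly write $\Sigma=\Sigma_I\sqcup\Sigma_J$ and $\mathfrak o_p=\mathfrak o_I\times\mathfrak o_J$, and put $d_I=|\Sigma_I|$.

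Fix a locally algebraic character $\kappa_J$ of $\mathfrak o_J^\times$ with exponents $(k_\tau)_{\tau\in\Sigma_J}$, and set
$$\ell=\#\{\tau\in\Sigma_J:\ k_\tau\le2\}.$$
The weight space $\mathcal W=\mathcal W_I$ parametrizes characters $(\nu,w)$ of $\mathfrak o_p^\times\times\mathbb Z_p^\times$ such that $\kappa=\nu^2\cdot(w\circ\mathrm{Nm})$ restricts to $\kappa_J$. It is finite étale over the character space of $\mathfrak o_I^\times\times\mathbb Z_p^\times$. Hence it is smooth of dimension $d_I+1$, with trivial canonical bundle.

The $I$-ordinary locus has a basis of strict neighbourhoods $X(m)$. For an affinoid $\mathcal V\to\mathcal W$, let $H^i_m(\mathcal V)$ be the cuspidal coherent cohomology of $X(m)$ in weight $\mathcal V$. The level at $J$ is arbitrary, and the definitions are in §3. Then $S_m(\mathcal V)=H^0_m(\mathcal V)$ is the module of families of *partially classical* cusp forms, which are classical at $J$ and overconvergent at $I$.

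### Previous results

For $J=\emptyset$, Andreatta–Iovita–Pilloni [AIP] proved that the higher cohomology vanishes and obtained an equidimensional eigenvariety. Their proof uses the affineness of the ordinary locus in the minimal compactification, which fails for $J\neq\emptyset$.

For $J\ne\emptyset$, the best result I know is that of Dimitrov–Hsu [DH]. For $p$ odd and unramified in $F$, they use the methods of [BP] to construct an eigenvariety $\mathcal E_I$, locally finite over $\mathcal W$, from $\bigoplus_iH^i_m$. They obtain no lower bound on its dimension. They leave open whether partially classical forms deform (in their introduction) and whether the construction is functorial in $I$ (in their final remark).

Partial families are also known in Betti cohomology, in particular through non-critical classical points of cohomological weight [BDJ, BW], and for definite quaternion algebras [JN]. Lan–Pan [LP] use an almost Kodaira vanishing theorem of Bhatt to show that sufficiently regular infinitesimal characters occur only in the middle degree of completed cohomology. These works do not treat the modules $S_m(\mathcal V)$. Our results require no regularity of the weight at $I$.

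### New results

**Theorem A.** *For every affinoid $\mathcal V\to\mathcal W$ and all large $m$, we have $H^i_m(\mathcal V)=0$ for $i>\ell$.*

This concerns the whole cohomology, including its infinite slope part.

**Theorem B.** *The eigenvariety $\mathcal E_I$ is defined for every $p$, and:*

1. *Every irreducible component of $\mathcal E_I$ has dimension at least $d_I+1-\ell$.*

*Suppose moreover that $k_\tau\ge3$ for all $\tau\in\Sigma_J$. Then:*

2. *For large $m$, $S_m(\mathcal V)$ is a projective Banach module whose formation commutes with arbitrary affinoid base change. In particular every partially classical cusp form, of any weight $x\in\mathcal W$ and any slope, is the specialization of a family over any affinoid neighbourhood of $x$.*
3. *$\mathcal E_I$ is equidimensional of dimension $d_I+1$. Its points over $x$ are exactly the finite slope eigensystems of partially classical cusp forms of weight $x$.*
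4. *If the $k_\tau$, $\tau\in\Sigma_J$, have the same parity, then classical cusp forms are Zariski dense in $\mathcal E_I$.*
5. *Let $I\subset I'$, and take $\Gamma_0$-level with nebentypus at $I'\setminus I$, as in §5.3. Let $\mathcal E_I^{\rm fs}$ be the eigenvariety of those forms that also have finite slope at $I'\setminus I$. There is a Hecke-compatible closed immersion*
$$\mathcal E_I^{\rm fs}\hookrightarrow\mathcal E_{I'}\times_{\mathcal W_{I'}}\mathcal W_I .$$

Some hypothesis on the fixed weights is necessary.

**Theorem C.** *Let $F$ be any real quadratic field. For infinitely many split primes $p=\mathfrak p\mathfrak q$, with $I=\{\mathfrak p\}$ and level prime to $\mathfrak q$, there is a classical $\mathfrak p$-ordinary cuspidal eigenform of weight $(1,1)$ that is not the specialization of any element of $S_m(\mathcal V)$, for any affinoid neighbourhood $\mathcal V$ of its weight and any large $m$. Here $\ell=1$ and $H^1_m(\mathcal V)\neq0$, so the bound of Theorem A is attained.*

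When $\min_{\Sigma_J}k_\tau=2$, only Theorem A and Theorem B(1) are proved here. I do not know whether B(2)–(5) hold in that case.

## 2. Kodaira vanishing for non-proper rigid spaces

We view rigid spaces as adic spaces. A subscript $0$ on a scheme or formal scheme denotes reduction modulo $p$.

**Theorem 2.1.** *Let $Z$ be a smooth quasi-compact separated rigid space over $L$ of pure dimension $n$, with a strict normal crossings divisor $D$. Let $f:Z\to Z^*$ be proper and surjective. Suppose $B\subset Z^*$ is Zariski closed, $f^{-1}(B)=D$, and $f$ is an isomorphism outside $B$. Let $\mathfrak Z$ be an admissible formal model of $Z^*$, let $M$ be a line bundle on $\mathfrak Z_0$, and let $\mathcal L^+$ be an invertible $\mathcal O_Z^+$-module. Assume, for some integers $\ell,a\ge0$:*

* *(i) for every coherent $\mathcal G$ on $\mathfrak Z_0$, we have $H^i(\mathfrak Z_0,\mathcal G\otimes M^N)=0$ for $i>\ell$ and $N\gg0$;*
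* *(ii) $(\mathcal L^+/p)^{\otimes p^a}$ is isomorphic to the pullback of $M$.*

*Then $H^i(Z,\Omega_Z^n\otimes\mathcal L)=0$ for $i>\ell$, where $\mathcal L=\mathcal L^+[1/p]$.*

We may enlarge $L$, so assume $\mu_{2p}\subset L$. Let $L_\infty$ be the completion of $L(\mu_{p^\infty})$, with Galois group $\Gamma\cong\mathbb Z_p$. For $\epsilon\in\mathbb Z[1/p]_{>0}$, write $p^\epsilon$ for an element of $L_\infty$ of valuation $\epsilon$. "Almost zero" means killed by every $p^\epsilon$. We use two known results.

**(Z)** (Zavyalov [Za].) Let $\mathfrak Y$ be a quasi-compact admissible formal $\mathcal O_{L_\infty}$-scheme with generic fibre $Y$, and let $t:(Y_{\text{ét}},\mathcal O^+/p)\to(\mathfrak Y_0,\mathcal O)$ be specialization. The sheaves $R^bt_*(\mathcal O^+/p)$ are quasi-coherent and almost coherent, and they are almost zero for $b>\dim Y$. Almost coherent sheaves are stable under kernels, cokernels and extensions. For each $\epsilon$, such a sheaf receives a map from a finitely presented sheaf with kernel and cokernel killed by $p^\epsilon$.

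**(S)** (Scholze [S1, 6.16–6.20].) Let $W$ be smooth over $L$, let $\pi:W_{\text{proét}}\to W_{\text{ét}}$ be the projection, and let $n\geq0$. Then $R^b\pi_*\widehat{\mathcal O}(n)$ is $\Omega^n_W$ for $b=n,n+1$ and is zero otherwise.

We also use that the étale sheaf $\mathcal O^+/p^s$ restricts to $\mathcal O^+/p^s$ on a Zariski closed subspace.

Steps 1 and 2 below give a non-proper, partially ample version of Bhatt's almost Kodaira vanishing theorem (see [LP, §2]). The idea of such a vanishing theorem is his.

*Proof.* Let $j:Z\setminus D\to Z$ and $j':Z\setminus D\to Z^*$ be the inclusions. For an étale sheaf $\mathcal F$ on $Z_{L_\infty}$, put
$$H^i_!(\mathcal F)=H^i(Z_{L_\infty,\text{ét}},j_!j^*\mathcal F).$$

**Step 1.** *Fix $i>n+\ell$ and $\epsilon>0$. For $r\gg0$, the module $H^i_!((\mathcal L^+)^{\otimes p^r}/p)$ is killed by $p^\epsilon$.*

Stalks of $Rf_*$ are computed on fibres [Hu, 2.6.1], so $Rf_*j_!=j'_!$. By (ii) and the projection formula, the module in question is
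$$H^i\big(\mathfrak Z_0\otimes\mathcal O_{L_\infty},\ \Psi\otimes M^{p^{r-a}}\big),\qquad\Psi=Rt_*j'_!(\mathcal O^+/p).$$
Apply (Z) to $\mathfrak Z$ and to the closure of $B$, noting that $\dim B<n$. It follows that $\mathcal H^b\Psi$ is almost coherent, and almost zero for $b>n$.

A finitely presented sheaf on $\mathfrak Z_0\otimes\mathcal O_{L_\infty}$ descends to a finite extension of $L$. It therefore satisfies (i), by finite pushforward and flat base change. Now approximate $\mathcal H^b\Psi$ by such sheaves. For any $\epsilon'>0$, we find that $p^{\epsilon'}$ kills $H^{c}(\mathcal H^b\Psi\otimes M^N)$ for $c>\ell$ and $N\gg0$.

Only finitely many terms of the hypercohomology spectral sequence have $b+c=i$, and each has $b>n$ or $c>\ell$. Taking $\epsilon'$ small enough proves the claim.

**Step 2.** *For $i>n+\ell$ and all $s\geq1$, the module $H^i_!(\mathcal L^+/p^s)$ is almost zero.*

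For $r\ge2$, the map $x\mapsto x^{\otimes p^r}$ is an additive isomorphism of étale sheaves
$$\mathcal L^+/p^{1/p^r}\xrightarrow{\ \sim\ }(\mathcal L^+)^{\otimes p^r}/p .$$
Injectivity is checked on valuations. Surjectivity holds because, for $y\in\mathcal O^+$, the equation $x^{p^r}-px=y$ defines a finite étale cover.

This isomorphism turns multiplication by $p^{\epsilon/p^r}$ into multiplication by $p^\epsilon$, up to a unit. By Step 1, $p^{\epsilon/p^r}$ kills $H^i_!(\mathcal L^+/p^{1/p^r})$ for large $r$.

The sheaf $\mathcal L^+/p$ has a filtration with $p^r$ graded pieces, each isomorphic to $\mathcal L^+/p^{1/p^r}$. Hence $p^\epsilon$ kills $H^i_!(\mathcal L^+/p)$. Since $\epsilon$ was arbitrary, this proves the case $s=1$. The general case follows by induction on $s$.

**Step 3: passage to the limit.** On $Z_{\text{ét}}$, put $\mathcal F_s=j_!j^*(\mathcal L^+/p^s)(n)$, and let
$$C=R\varprojlim_sR\Gamma(Z,\mathcal F_s).$$
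Since $\Gamma$ has cohomological dimension one, Step 2 and the Hochschild–Serre spectral sequence show that $p^2$ kills $H^i(Z,\mathcal F_s)$ for $i>n+\ell+1$.

The complex $C$ is derived $p$-complete, and $C\otimes^{\mathbb L}\mathbb Z/p^s=R\Gamma(Z,\mathcal F_s)$. So $H^i(C)/p^3$ embeds in $H^i(Z,\mathcal F_3)$. For $i>n+\ell+1$ this gives $p^2H^i(C)=p^3H^i(C)$. The module $p^2H^i(C)$ is thus $p$-divisible. It is also derived complete, being the image of a map of derived complete modules. Hence it is zero, and
$$H^i(C)[1/p]=0\qquad(i>n+\ell+1).\tag{2.1}$$

**Step 4: the Tate twist isolates $\Omega^n$.** Resolve $j_!j^*\mathcal F$ by $\mathcal F$ and its restrictions to the intersections $W$ of components of $D$. The contribution of $W$ to $C[1/p]$ is $R\Gamma(W_{\text{proét}},\mathcal L\otimes\widehat{\mathcal O}(n))$. This vanishes by (S), because $W$ is smooth of dimension less than $n$. Therefore
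$$C[1/p]=R\Gamma(Z_{\text{proét}},\mathcal L\otimes\widehat{\mathcal O}(n)).$$

By (S), the Leray spectral sequence has only the two rows $b=n,n+1$, and in both $E_2^{c,b}=H^c(Z,\Omega^n_Z\otimes\mathcal L)$. Let $c$ be maximal such that this group is nonzero. Then $E_2^{c,n+1}$ survives, so $H^{c+n+1}(C)[1/p]\ne0$. By (2.1), $c\le\ell$. ∎

## 3. Partially classical forms

We recall the construction of [DH], using Hodge–Tate coordinates as in [BHW]. In this form it works for every $p$.

### 3.1. The tower

Fix a neat tame level $K^p\subset\mathrm{GL}_2(\widehat{\mathfrak o}^{(p)})$. Let $Y_N/L$ classify, up to $F$-linear quasi-isogeny, abelian $d$-folds $A$ with $F$-action, equipped with a quasi-polarization and a $K^pK(p^N)$-orbit of isomorphisms $\mathbb A_{F,f}^2\cong V_fA^\vee$. This is the disjoint union, over all fractional ideals $\mathfrak c$, of the usual $\mathfrak c$-polarized moduli spaces. The group $F_+^\times$ acts by scaling the polarization, with finitely many orbits on components.

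An $F_+^\times$-equivariant choice of cone decomposition gives a tower of toroidal compactifications $X_N$. We choose it so that their components are smooth and projective, with strict normal crossings boundary $D$. We use the following standard facts.

* The Hodge bundle is $\bigoplus_\tau\omega_\tau$, and $\Omega^d_{X_N}\cong(\bigotimes_\tau\omega_\tau^2)(-D)$.
* The bundle $\bigotimes_\tau\omega_\tau$ is semiample. It defines the contraction $X_N\to X_N^*$ to the minimal compactification, which is an isomorphism away from the cusps.
* On $X_\infty=\varprojlim X_N$, the Hodge–Tate map sends the standard basis to two sections $s_\tau,t_\tau$ that generate $\omega_\tau$ ([S2], [PS, §1], [BP, §4.4]). They are invariant under the prime-to-$p$ action, and $g^*(s_\tau,t_\tau)=(s_\tau,t_\tau)\tau(g)$ for $g\in\mathrm{GL}_2(F_p)$.

Fix $m\ge1$. For every $\tau\in\Sigma$, let $\omega_\tau^+$ be the invertible $\widehat{\mathcal O}^+$-module generated by $s_\tau$ and $p^{-m}t_\tau$. We have $\widehat{\mathcal O}^+/p^r=\varinjlim_N\mathcal O^+_{X_N}/p^r$. Local approximation and quasi-compactness therefore give:

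$(*)$ *For $N\gg0$, the lattice $\omega_\tau^+$ descends to $X_N$, and $s_\tau,p^{-m}t_\tau$ descend to generating sections of $\omega_\tau^+/p^m$.*

Fix such an $N$. Define
$$X(m)=X_I(m)=\{\,|t_\tau|\le|p^ms_\tau|\ \text{ for all }\tau\in\Sigma_I\,\}\subset X_N .$$
This is the open set where $s_\tau$ generates $\omega_\tau^+/p$ for all $\tau\in\Sigma_I$. It contains the closure of $X(m+1)$.

### 3.2. Sheaves and cohomology

Put $\mathcal T_m^0=(1+p^m\mathcal O^+)^{\Sigma_I}$ and $\mathcal T_m=\mathfrak o_I^\times\mathcal T_m^0$. Call $m$ *large* for $\mathcal V$ if $\mathcal V$ maps into an affinoid open of $\mathcal W$ over which $\kappa|_{\mathfrak o_I^\times}$ extends analytically to $\mathcal T_m$, with
$$\kappa(\mathcal T_m^0)\subset1+p\mathcal O^+.\tag{3.1}$$
This holds for all $m\gg0$.

On $X(m)$, the local lifts $\tilde s$ of $(s_\tau\bmod p^m)_{\tau\in\Sigma_I}$ form a $\mathcal T_m^0$-torsor. Let $\omega^{\kappa_I}$ be the line bundle on $X(m)\times\mathcal V$ with local generators $\tilde s^\kappa$, subject to $(u\tilde s)^\kappa=\kappa(u)\tilde s^\kappa$ for $u\in\mathcal T_m$. Put
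$$\omega^\kappa=\omega^{\kappa_I}\otimes\bigotimes_{\tau\in\Sigma_J}\omega_\tau^{k_\tau}.$$

Let $\Delta_m$ be the monoid of matrices $\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)\in M_2(\mathfrak o_I)\cap\mathrm{GL}_2(F_I)$ with $a\in\mathfrak o_I^\times$ and $p^m\mid b$. Let $K_m$ be its group of units. With $z=t/s$, such a matrix acts by
$$z\mapsto\frac{b+ez}{a+cz},\qquad s\mapsto(a+cz)s.\tag{3.2}$$
So $\Delta_m$ preserves $X(m)$ in the tower and acts on $\omega^\kappa$.

Fix any open subgroup $K_J\subset\mathrm{GL}_2(\mathfrak o_J)$ and a finite order character $\chi$ of $K_J$. Extend $\nu$ to $F_p^\times$ by making it trivial on chosen uniformizers. For $N\gg0$, define
$$H^i_m(\mathcal V)\subset H^i(X(m)\times\mathcal V,\omega^\kappa(-D))$$
as the part on which $K_m$ acts trivially, $K_J$ acts by $\chi$, and $F_+^\times$ acts by $\nu$.

Since $\kappa=\nu^2(w\circ\mathrm{Nm})$, the squares of a finite-index subgroup of $\mathfrak o^\times$ automatically act by $\nu$. So $H^i_m(\mathcal V)$ is an isotypic part, for a finite group, of the cohomology of finitely many components. The sheaf $\omega^\kappa(-D)$ is the canonical bundle tensored with a bundle compatible with pullback. Hence $H^i_m(\mathcal V)$ is independent of $N$ and of the cone decomposition.

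Choose a finite affinoid cover that is stable under this finite group and trivializes the sheaves. The isotypic part $C_m(\mathcal V)$ of the alternating Čech complex computes $H^*_m(\mathcal V)$. It is a bounded complex of projective Banach $\mathcal O(\mathcal V)$-modules, that is, summands of orthonormalizable ones. Its formation commutes with completed base change.

**Lemma 3.1.** *If $H^i_m(\mathcal V)=0$ for all $i>r$, where $r\ge0$, then $C_m(\mathcal V)$ is the direct sum of a contractible complex and a complex of projective Banach modules in degrees $[0,r]$.*

*Proof.* If the top term is in degree greater than $r$, the last differential surjects onto it. By the open mapping theorem and projectivity, this surjection splits continuously. Split off the resulting contractible summand and repeat. ∎

### 3.3. The eigenvariety

Double cosets act on $H^*_m(\mathcal V)$ by pullback and trace, and on $C_m(\mathcal V)$ up to homotopy. We use the operators $T_{\mathfrak l}$ at the good primes and
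$$U_{\mathfrak p}=\mathrm{Nm}(\mathfrak p)^{-1}\sum_{c\bmod\mathfrak p}\begin{pmatrix}1&0\\c&\varpi_{\mathfrak p}\end{pmatrix}\quad(\mathfrak p\in I),\qquad U=U_I=\prod_{\mathfrak p\in I}U_{\mathfrak p}^{e(\mathfrak p/p)}.$$
Adjoining further commuting Hecke operators changes none of the arguments.

By (3.2), $U$ factors through restriction from $X(m)$ to $X(m+1)$. It is therefore compact [BP, Lemma 2.5.23], and its finite slope part is independent of $m$. By [BP, §6.1], slope decompositions exist locally on $\mathcal W$. The spectra of the Hecke algebras acting on $\bigoplus_iH^i_m(\mathcal V)^{\le h}$ glue to a rigid space $\mathcal E_I$, locally finite over $\mathcal W$.

For $p$ odd and unramified, and for the levels used in [DH], this is their eigenvariety. Indeed, the $X(m)$ give the cofinal system of neighbourhoods used in [DH, §3.2]. Their modular sheaf is defined by the Hodge–Tate image of a generator of the dual canonical subgroup, and that image is the reduction of $s$.

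## 4. Proof of Theorem A

The next proposition is a variant of the formal models of [S2] and [PS]. It uses two known results.

* (Witaszek [Wi].) A line bundle on a proper $\mathcal O_L$-scheme is semiample if its restrictions to the generic and special fibres are semiample.
* (Kollár [Ko, Prop. 6.6].) If $W\to W'$ is a finite universal homeomorphism of finite type $\mathbb F_p$-schemes, then some power of the Frobenius of $W$ factors through it.

**Proposition 4.1.** *Let $X$ be a component of $X_N$, with $N$ as in $(*)$. There are a normal flat projective model $\mathfrak X^*$ of $X^*$, an integer $a\ge0$, and a finite morphism*
$$g:\mathfrak X_0^*\to(\mathbb P^1_{\mathbb F_p})^\Sigma$$
*whose composite with specialization from $(X,\mathcal O^+/p)$ is given by $\big([s_\tau^{p^a}:(p^{-m}t_\tau)^{p^a}]\big)_\tau$.*

*Proof.* The ringed space $(X,\mathcal O^+)$ is the inverse limit of its formal models, and completions of normal projective models are cofinal among them. By $(*)$ and formal GAGA, there is therefore a normal flat projective model $\mathfrak X$ carrying line bundles $\mathfrak w_\tau$ that induce $\omega_\tau^+$, together with the two generating sections modulo $p$. These sections define
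$$h:\mathfrak X_0\to(\mathbb P^1_{\mathbb F_p})^\Sigma,\qquad h^*\mathcal O(1,\dots,1)=\mathfrak w|_{\mathfrak X_0},\quad\text{where }\mathfrak w=\bigotimes_\tau\mathfrak w_\tau .$$

The bundle $\mathfrak w$ is semiample on both fibres, hence semiample. Let
$$\phi:\mathfrak X\to\mathfrak X^*=\operatorname{Proj}\bigoplus_nH^0(\mathfrak X,\mathfrak w^n)$$
be the associated contraction. It is surjective with geometrically connected fibres, and its generic fibre is $X\to X^*$.

The maps $h$ and $\phi_0$ have the same Stein factor, namely $W=\operatorname{Proj}\bigoplus_nH^0(\mathfrak X_0,\mathfrak w^n)$. Thus $h$ induces a finite map $h':W\to(\mathbb P^1)^\Sigma$. The finite map $W\to\mathfrak X_0^*$ is a universal homeomorphism, because $\phi$ has geometrically connected fibres.

Choose $a$ such that $\mathrm{Frob}_W^a$ factors as $W\to\mathfrak X_0^*\xrightarrow{\sigma}W$. The map $\sigma$ is proper and quasi-finite, hence finite. Then $g=h'\sigma$ is finite and $g\phi_0=\mathrm{Frob}^a\circ h$. ∎

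Let $\mathfrak U_I$ be the open formal subscheme of the completion of $\mathfrak X^*$ given by $g^{-1}(\mathbb A^{\Sigma_I}\times(\mathbb P^1)^{\Sigma_J})$. Its preimage in $X$ is $X\cap X_I(m)$.

*Proof of Theorem A.* First let $\mathcal V=\operatorname{Sp}R$ be open in $\mathcal W$. We apply Theorem 2.1 to
$$Z=(X\cap X(m))\times\mathcal V,\qquad\mathfrak Z=\mathfrak U_I\times\operatorname{Spf}R^\circ,$$
with $B=\{\text{cusps}\}\times\mathcal V$ and
$$\mathcal L^+=\mathcal O^+\tilde s^\kappa\otimes\bigotimes_{\tau\in\Sigma_I}(\omega_\tau^+)^{-2}\otimes\bigotimes_{\tau\in\Sigma_J}(\omega_\tau^+)^{k_\tau-2}.$$
The canonical bundle of $\mathcal V$ is trivial, so $\Omega_Z^{\dim Z}\otimes\mathcal L\cong\omega^\kappa(-D)$.

Modulo $p$, the first factor of $\mathcal L^+$ is trivial by (3.1), and the second is trivialized by the $s_\tau$. So hypothesis (ii) holds with
$$M=g^*\mathcal O\big((k_\tau-2)_{\tau\in\Sigma_J}\big).$$

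Since $g$ is finite, the map
$$\mathfrak Z_0\longrightarrow\mathbb A^{\Sigma_I}\times(\mathbb P^1)^{\{\tau\in\Sigma_J\,:\,k_\tau\le2\}}\times\operatorname{Spec}(R^\circ/p)$$
is proper and $M$ is relatively ample for it. The target has quasi-coherent cohomological dimension $\ell$. Relative Serre vanishing now gives hypothesis (i).

Hence $H^i(Z,\omega^\kappa(-D))=0$ for $i>\ell$, and so $H^i_m(\mathcal V)=0$ for $i>\ell$. The case of general $\mathcal V$ follows by base change of the splitting in Lemma 3.1. ∎

**Lemma 4.2.** *For any $I\subset\Sigma_p$, possibly empty, every connected component of $X_I(m)$ meets $X_{\Sigma_p}(m)$.*

*Proof.* Since $\mathfrak X$ is normal and $\phi$ has connected fibres, the components of $X\cap X_I(m)$ correspond to those of $\mathfrak U_I$. The special fibre of each has dimension $d$ and is finite over $\mathbb A^{\Sigma_I}\times(\mathbb P^1)^{\Sigma_J}$. It therefore surjects onto this irreducible scheme, and so meets $g^{-1}(\mathbb A^\Sigma)$. A nonempty open in a flat formal scheme has nonempty generic fibre. ∎

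## 5. Proof of Theorem B

### 5.1. Parts (1)–(3)

For (1) we follow Newton's argument in [Ha, Appendix]. By Theorem A and Lemma 3.1, locally on $\mathcal W$ the slope $\le h$ cohomology is computed by a complex $P$ of finite projective $R$-modules in degrees $[0,\ell]$. Let $\mathbb T$ be the Hecke algebra acting on $H^*(P)$. Let $\mathfrak Q$ be a minimal prime of $\mathbb T$, and let $\widehat R$ be the completed local ring of $R$ at $\mathfrak P=\mathfrak Q\cap R$.

The prime $\mathfrak Q$ gives an Artinian direct factor of $\mathbb T\otimes_R\widehat R$. Its idempotent lifts to an idempotent of $P\otimes\widehat R$ in the derived category, since the endomorphisms acting as zero on cohomology form a nilpotent ideal. We obtain a perfect complex of amplitude $[0,\ell]$ over the regular local ring $\widehat R$, whose cohomology is nonzero and of finite length.

The acyclicity lemma of Peskine–Szpiro says that such a complex has length at least $\operatorname{depth}\widehat R$. So $\operatorname{ht}\mathfrak P\le\ell$, and
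$$\dim\mathbb T/\mathfrak Q=\dim R/\mathfrak P\ge d_I+1-\ell.$$

Now assume $\ell=0$. By Lemma 3.1, $C_m(\mathcal V)$ is the sum of $S_m(\mathcal V)[0]$ and a contractible complex. This decomposition survives every base change, which proves (2).

Consequently $\mathcal E_I$ is the output of Buzzard's eigenvariety machine [Bu] for the projective modules $S_m(\mathcal V)$. Such an eigenvariety is equidimensional of the dimension of the weight space, and each irreducible component has Zariski open image in the weight space [Ch, §6.4]. Its points over $x$ are the finite slope eigensystems in $S_m(\mathcal V)\otimes k(x)$. By (2), this space is $S_m(x)$. This proves (3).

### 5.2. Part (4)

We need a classicality criterion with arbitrary level at $J$. The proof uses Kassaei's series [Ka], written in Hodge–Tate coordinates.

**Proposition 5.1.** *Let $x\in\mathcal W$ be such that $\kappa$ is locally algebraic, with exponents $k_\tau\ge k_0\ge1$ for $\tau\in\Sigma_I$. If $f\in S_m(x)$ and $Uf=\alpha f$ with $v_p(\alpha)<k_0-d_I$, then $f$ is classical.*

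*Proof.* Identify $\omega^\kappa$ with $\omega^k$ by $\tilde s^\kappa=\tilde s^k$. This identification is equivariant for the matrices $g_{n,c}=\left(\begin{smallmatrix}1&0\\c&p^n\end{smallmatrix}\right)$ with $c\in\mathfrak o_I$. Put $\mu=p^{d_I}\alpha$ and $\delta=|p^{k_0}/\mu|<1$.

Norm $\omega_\tau$ on $Y_\infty$ by $\max(|s_\tau|,|t_\tau|)=1$. Let $\varphi$ be any section of $\omega^k$, defined pointwise on rank one points. For $g=g_{n,c}$ we have $g^*(s,t)=(s+ct,p^nt)$, so $|g^*\varphi(y)|\le|\varphi(yg)|$. Moreover
$$|g^*\varphi(y)|\le|p|^{(n-m-1)k_0}\,|\varphi(yg)|\qquad\text{if }yg\notin X(m+1).\tag{5.1}$$
Indeed, in that case $|s_\tau+\tau(c)t_\tau|<|p^{n-m-1}t_\tau|$ for some $\tau\in\Sigma_I$.

Let $f_0$ be the pointwise extension of $f$ by zero. It is bounded. Put
$$f_n=\mu^{-n}\sum_{c\in\mathfrak o_I/p^n}g_{n,c}^*f_0 .$$
The section $f_1-f_0$ is bounded and vanishes on $X(m)$. By (5.1),
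$$f_{n+1}-f_n=\mu^{-n}\sum_cg_{n,c}^*(f_1-f_0)=O(\delta^n).$$
So the $f_n$ converge uniformly to a bounded $K(p^N)$-invariant section $f_\infty$ extending $f$.

The open set $X(m)$ and the complement of the closure of $X(m+1)$ form an open cover. So, locally, each term $\mu^{-n}g_{n,c}^*f_0$ is either analytic at a finite level or is $O(\delta^n)$, by (5.1). Thus $f_\infty$ defines a section of $\omega^k\otimes\widehat{\mathcal O}$ on $Y_{N,\text{proét}}$.

By (S) with $n=0$, this section is analytic on $Y_N$. Being bounded, it extends across $D$ by the rigid Riemann extension theorem. By GAGA it is algebraic. ∎

Under the parity assumption, the locally algebraic pairs $(\nu,w)$ are Zariski dense in every component of $\mathcal W$. So every irreducible component of $\mathcal E_I$ contains a point of such a weight. Near that point the component is finite and surjective over an affinoid open of $\mathcal W$, and $v_p(U)$ is bounded.

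Multiply the weight by the characters
$$\Big(\mathrm{Nm}^{-j}\prod_{\tau\in\Sigma_I}\tau^{n_\tau},\ \ z\mapsto z^{2j}\Big),$$
where $j$ and the $n_\tau$ are large and sufficiently divisible, and the resulting $k$ is not parallel. These weights are Zariski dense near the original one. Proposition 5.1 applies to all the points above them, and a Hilbert modular form of non-parallel weight is cuspidal. This proves (4).

### 5.3. Part (5)

For $\mathfrak q\in I'\setminus I$, take the level at $\mathfrak q$ to be $\{b\equiv0\bmod\mathfrak q^{n_{\mathfrak q}}\}$. Here $n_{\mathfrak q}\ge1$ is at least the conductor exponent of the finite part $\psi_{\mathfrak q}$ of $\kappa_J$ at $\mathfrak q$. Let $\chi$ be $\psi_{\mathfrak q}(a)^{-1}$ on this factor.

Then $U_{\mathfrak q}$ acts on $S_m(\mathcal V)$ by the formula of §3.3, and $U_{I'}$ is compact. By definition, $\mathcal E_I^{\rm fs}$ is formed from $S_m$ using the Hecke algebra of $I'$ and the operator $U_{I'}$. Write $S'_m$ for the modules attached to $I'$.

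**Lemma 5.2.** *For arbitrary $k_\tau$ and large $m$, restriction is a Hecke-equivariant injection $S_m(\mathcal V)\hookrightarrow S'_m(\mathcal V)$.*

*Proof.* On $X_{I'}(m)$, identify $\tilde s^k$ with $\tilde s^\kappa$ at the primes of $I'\setminus I$. By (3.2), this turns $\chi$-equivariance into invariance and commutes with the Hecke operators. Injectivity follows from Lemma 4.2 and the identity theorem. ∎

Locally on $\mathcal W_I$, take slope decompositions for $U_{I'}$ on both modules. By the lemma, the Hecke algebra of $S_m(\mathcal V)^{\le h}$ is a quotient of that of $S'_m(\mathcal V)^{\le h}$. By (2) applied to $I'$, the latter is a quotient of the base change of the Hecke algebra defining $\mathcal E_{I'}$. These surjections send each Hecke operator to itself, so they glue to the required closed immersion. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

The proof combines the "doubling" method (see [DW]) with a tangent space computation in the style of [BD].

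### The form

Write $F=\mathbb Q(u)$ with $u^2$ an integer greater than $1$. The elements $u$, $1-u$ and $u(1-u)$ have signs $(+,-)$, $(-,+)$ and $(-,-)$. Their square roots generate three distinct quadratic extensions $F_1,F_2,F_3$ of $F$, with characters $\epsilon_1,\epsilon_2,\epsilon_3$. The field $F_3$ is CM.

It follows that the splitting field $H$ of $(x^2-1)^2-u$ over $F$ has dihedral Galois group of order 8. Its irreducible two-dimensional representation $\rho$ satisfies
$$\operatorname{ad}^0\rho=\epsilon_1\oplus\epsilon_2\oplus\epsilon_3 .$$
Complex conjugations act nontrivially on $F_3$. They are therefore non-central involutions and have eigenvalues $1,-1$. Thus $\rho$ is totally odd and comes from a cuspidal theta series of weight $(1,1)$.

Let $p$ be any odd prime, unramified in the Galois closure of $H/\mathbb Q$, whose Frobenius there is a complex conjugation. There are infinitely many such primes by Chebotarev's theorem. Then $p=\mathfrak p\mathfrak q$ splits in $F$, both Frobenius elements have eigenvalues $1,-1$ on $\rho$, and $\epsilon_3(\mathrm{Frob}_{\mathfrak p})=-1$.

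Take $I=\{\mathfrak p\}$, $K_J=\mathrm{GL}_2(\mathbb Z_p)$, $\chi=1$, and the weight $x=(1,\mathrm{id})$. Let $f\in S_m(x)$ be a $\mathfrak p$-stabilization of the theta series, at a neat tame level $K_1(\mathfrak n)$. It is nonzero by Lemma 4.2.

We use the following standard consequence of Hida theory ([Hi]; see [BDF] for weight one points).

**(H)** Let $y\in\mathcal E_{\Sigma_p}$ be a $p$-stabilization of the theta series. Then $\rho$ deforms to $\widehat{\mathcal O}_y$, with traces given by the tame Hecke operators. For $v\mid p$, the decomposition group at $v$ stabilizes a rank one direct summand. This summand lifts one of the two Frobenius eigenlines, and the two choices of $U_v$-eigenvalue give the two eigenlines. On inertia, the ratio of the two diagonal characters corresponds to $(\kappa_v/\mathrm{id})^{\pm1}$ under class field theory.

### Step 1: a family through $f$ gives a curve of eigensystems

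Suppose that $f$ lifts to $S_m(\mathcal V)$. Shrink $\mathcal V=\operatorname{Sp}R$ so that it is connected and the slope decompositions used below exist. Then $f$ lifts to $S=S_m(\mathcal V)^{\le h}$ for some $h\geq0$. This finite $R$-module is torsion-free, because it lies in the degree zero term of $C_m(\mathcal V)$.

Let $\mathbb T\subset\operatorname{End}_R(S)$ be generated by $U_{\mathfrak p}$ and the spherical Hecke operators, including those at $\mathfrak q$. The form $f$ defines a maximal ideal of $\mathbb T$. Let $\widehat{\mathbb T}$ and $\widehat S$ be the completions at this ideal.

The map $\widehat R_x\to\widehat{\mathbb T}$ is finite and injective. Choose a prime above the curve $w=\mathrm{id}$ and normalize the quotient. This gives a local homomorphism
$$\theta:\widehat{\mathbb T}\to E[[\xi]],\qquad E/L\text{ finite},$$
along which $\kappa_{\mathfrak p}$ is nonconstant and $\kappa_{\mathfrak q}=\mathrm{id}$.

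### Step 2: the deformation is unramified at $\mathfrak q$

By Hensel's lemma, the Hecke polynomial at $\mathfrak q$ has roots $\alpha,\beta\in\widehat{\mathbb T}$ reducing to $1,-1$. Consider the map
$$\iota_\alpha(v)=U_{\mathfrak q}v-\beta v$$
from $\widehat S$ to the corresponding completed module of Iwahori level at $\mathfrak q$. It satisfies $U_{\mathfrak q}\iota_\alpha=\iota_\alpha\alpha$.

The trace back to maximal level sends $v$ to $(p+1)v$ and $U_{\mathfrak q}v$ to $pT_{\mathfrak q}v$. Its composite with $\iota_\alpha$ is therefore $p\alpha-\beta$, which is a unit. So $\iota_\alpha$ is injective. The same holds for the map $\iota_\beta$ obtained by exchanging $\alpha$ and $\beta$.

Let $y_\alpha,y_\beta\in\mathcal E_{\Sigma_p}$ be the two $\mathfrak q$-stabilizations of $f$. By Lemma 5.2 and Theorem B(2) for $\Sigma_p$, the two injections give homomorphisms
$$\widehat{\mathcal O}_{y_\alpha}\to\widehat{\mathbb T},\qquad\widehat{\mathcal O}_{y_\beta}\to\widehat{\mathbb T},$$
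compatible with the weights and the tame Hecke operators.

Composing with $\theta$ and applying (H) gives two deformations of $\rho$ to $E[[\xi]]$. They have the same trace, so they are isomorphic. Twist by a character congruent to $1$ so that the determinant is constant, and call the result $\tilde\rho$.

At $\mathfrak q$, the representation $\tilde\rho$ stabilizes lifts of both eigenlines, so it is a sum of two characters. On inertia their product and their ratio are trivial, and their values lie in the torsion-free group $1+\xi E[[\xi]]$. Hence $\tilde\rho$ is unramified at $\mathfrak q$.

### Step 3: no such deformation exists

Since $\kappa_{\mathfrak p}$ is nonconstant, $\tilde\rho$ is ramified at $\mathfrak p$. So there is a largest $n\geq1$ such that $\tilde\rho$ is conjugate to $\rho$ modulo $\xi^n$. After conjugating, write
$$\tilde\rho\equiv(1+\xi^nc)\rho\pmod{\xi^{n+1}}.$$
Then $c$ defines a nonzero class in $H^1(F,\operatorname{ad}^0\rho)$. It vanishes on inertia at $\mathfrak q$. By (H), its values on inertia at $\mathfrak p$ preserve an eigenline of $\rho(\mathrm{Frob}_{\mathfrak p})$.

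Write $c=c_1+c_2+c_3$ with $c_i\in H^1(F,\epsilon_i)$. By restriction, $c_i$ is a continuous homomorphism $G_{F_i}\to E$ that is anti-invariant under $\mathrm{Gal}(F_i/F)$. Such a homomorphism is automatically unramified outside $p$. So $c_i$ is unramified outside $\mathfrak p$. If it is also unramified at $\mathfrak p$, it is zero, by finiteness of the class group.

Let $i=1$ or $2$. On $(\mathcal O_{F_i}\otimes\mathfrak o_{\mathfrak p})^\times$, the homomorphism $c_i$ is a multiple of $z\mapsto\log_p(z/\bar z)$, because $F_{\mathfrak p}=\mathbb Q_p$. By global reciprocity it kills the global units. The field $F_i$ has unit rank 2, while $F$ has unit rank 1. So there is a unit $\varepsilon$ with $\varepsilon/\bar\varepsilon$ of infinite order, and then $\log_p(\varepsilon/\bar\varepsilon)\ne0$. The multiple is therefore zero, and $c_1=c_2=0$.

The line $\epsilon_3\subset\operatorname{ad}^0\rho$ is spanned by a matrix $Q$, which is invertible by Schur's lemma. Since $\epsilon_3(\mathrm{Frob}_{\mathfrak p})=-1$, the matrix $Q$ anticommutes with $\rho(\mathrm{Frob}_{\mathfrak p})$ and so exchanges its two eigenlines. No nonzero multiple of $Q$ preserves either line. Hence $c_3$ vanishes on inertia at $\mathfrak p$, and $c_3=0$.

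Thus $c=0$, a contradiction. So $f$ does not lift.

Finally, Theorem A gives $H^i_m(\mathcal V)=0$ for $i>1$. If $H^1_m(\mathcal V)$ also vanished, Lemma 3.1 would make $S_m(\mathcal V)\to S_m(x)$ surjective. Hence $H^1_m(\mathcal V)\ne0$. ∎
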